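\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A Short Proof of the Expansion Factor Bound for a Near-Optimal Universal Coding of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A universal coding of integers (UCI) is a prefix code for the positive integers whose average codeword length is at most a constant times $\max\{1,H(P)\}$ for every decreasing distribution $P$, where $H(P)$ is the entropy of $P$. Such a constant is called an expansion factor. Yan and Han constructed the $\nu$ code and proved that it has the expansion factor $2.0386$. Their proof uses eleven codeword length inequalities and thirteen cases, which are settled by differentiation and numerical evaluation. In this paper, we give a self-contained proof that has two cases and can be checked by hand. It applies to the same code and yields the slightly smaller factor $53/26=2.03846\ldots$. The main idea is to bound the average codeword length by an affine function of $H(P)$ whose slope is given in closed form by $P(1)$.
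\end{abstract}

\section{Introduction}\label{sec_intro}
Source coding, which goes back to Shannon~\cite{SH48}, seeks short binary descriptions of the symbols emitted by a source. For a finite source with a known distribution, Huffman's algorithm~\cite{H52} finds a best prefix code. Often, however, only the ranking of the symbols by probability is known. Elias~\cite{Elias75} showed that a single code can serve all such sources at the cost of a constant factor.

The setting is as follows. A distribution $P$ on $\mathcal{A}=\{1,2,\ldots\}$ is \emph{decreasing} if $P(1)\geq P(2)\geq\cdots$. Let $\mathcal{P}_\mathcal{A}$ be the set of decreasing distributions with finite entropy $H(P)=\sum_a P(a)\log(1/P(a))$. Throughout, logarithms have base $2$, and terms of probability zero are omitted from sums. A binary prefix code $\mathcal{C}$ with length function $L_\mathcal{C}$ has the average codeword length $A_P(L_\mathcal{C})=\sum_a P(a)L_\mathcal{C}(a)$. It is a \emph{universal coding of integers} (UCI) with \emph{expansion factor} $K$ if
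\[
A_P(L_\mathcal{C})\leq K\max\{1,H(P)\}\qquad\text{for all }P\in\mathcal{P}_\mathcal{A}.
\]
The least such $K$ is the \emph{minimum expansion factor} $C_\mathcal{C}^*$, and $C^*$ denotes the infimum of $C_\mathcal{C}^*$ over all UCIs.

Elias's $\gamma$ code gives $C^*\leq3$. Yan and Lin~\cite{YL21,YL22} proved that $2\leq C^*\leq2.5$. Yan and Han~\cite{YH} then constructed the $\nu$ code and proved that $C^*\leq C_\nu^*\leq2.0386$. Recently, Yan, Han, and Zheng~\cite{YHZ} identified a least favorable family of distributions and obtained $C^*=2.000124757\ldots$ by a certified numerical computation. They quote the bound for the $\nu$ code from~\cite{YH}.

In this paper, we give a short proof of the main theorem of~\cite{YH}. Our contributions are as follows.
\begin{enumerate}
\item We bound the average codeword length by an affine function of the entropy with an explicit slope. This leaves two cases and no numerical optimization.
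\item We show that the codeword lengths of the $\nu$ code obey one simple upper bound for all $a\geq8$, from which $C_\nu^*\leq53/26<2.0386$ follows.
\end{enumerate}
No result of~\cite{YH} or~\cite{YHZ} is assumed.

Section~\ref{sec_pre} collects the standard facts that we use. Section~\ref{sec_idea} explains the approach and proves a probability inequality. Section~\ref{sec_code} defines the $\nu$ code and states the main theorem, which is proved in Section~\ref{sec_proof}. Section~\ref{sec_cmp} compares the proof with earlier ones, and Section~\ref{sec_con} concludes.

\section{Preliminaries}\label{sec_pre}
\subsection{The Elias $\delta$ code and Kraft's inequality}
For $a\in\mathcal{A}$, we always write
\[
b\triangleq1+\lfloor\log a\rfloor,\qquad j\triangleq\lfloor\log b\rfloor .
\]
Thus $2^{b-1}\leq a<2^b$, and $b\geq4$ exactly when $a\geq8$. The Elias $\delta$ code~\cite{Elias75} has the lengths $L_\delta(a)=b+2j$.

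By Kraft's inequality for countable alphabets~\cite[Sec.~5.2]{EIT}, positive integers $L(1),L(2),\ldots$ are the codeword lengths of a binary prefix code if and only if $\sum_a2^{-L(a)}\leq1$.

\subsection{Abel's formula and an auxiliary sequence}
For real numbers $x_k,y_k$ and $z_k=y_1+\cdots+y_k$, Abel's formula reads
\begin{equation}\label{eq_abel}
\sum_{k=1}^n x_ky_k=\sum_{k=1}^{n-1}(x_k-x_{k+1})z_k+x_nz_n .
\end{equation}
Let $r_1\triangleq1$ and $r_k\triangleq k^k/(k-1)^{k-1}$ for $k\geq2$. By telescoping,
\begin{equation}\label{eq_tel}
\sum_{k=1}^n\log r_k=n\log n .
\end{equation}
The familiar inequalities $(1+1/m)^m\geq2$ and $(1+1/m)^{m+1}\geq e$, with $m=k-1$, give
\begin{equation}\label{eq_r}
r_k\geq2k\quad\text{and}\quad r_k\geq e(k-1)\qquad\text{for all }k\geq2 .
\end{equation}
The only numerical facts about $e$ that we need are $e^2>7$ and $\log e>1.44$.

\section{The Approach to the Upper Bound}\label{sec_idea}
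\subsection{Earlier approaches and the choice of slope}
The proofs in~\cite{Elias75,YL22,YH} combine an upper bound on the codeword lengths with a probability inequality for decreasing distributions. Elias used Wyner's inequality $\sum_aP(a)\log a\leq H(P)$~\cite{Wyner72}. Yan and Han~\cite{YH} sharpened that inequality and let the bound on the lengths depend on $P(1)$, through eleven separate formulas.

We keep their idea of conditioning on $P(1)$. To obtain the factor $K$ for a length function $L$ with $L(1)=1$, it suffices to find, for each $P$, a slope $\sigma\in[0,K]$ such that $A_P(L)\leq K+\sigma(H(P)-1)$. This says that the mean of
\[
K-\sigma+\sigma\log\frac1{P(a)}-L(a)
\]
under $P$ is nonnegative. At $a=1$, the expression equals $K-1-\sigma\log(2P(1))$. We take the largest $\sigma\leq K$ for which this value is nonnegative. Hence $\sigma=K$ if $P(1)\leq2^{-1/K}$, and $\sigma=(K-1)/\log(2P(1))$ otherwise. These are the two cases of the proof.

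\subsection{The probability inequality for decreasing distributions}
Both cases use the following lemma.
\begin{lemma}\label{lem_prob}
Let $x_1\geq x_2\geq\cdots\geq0$ have the sum $s\in(0,\infty)$. Let $f:\mathcal{A}\to[0,\infty)$ satisfy $f(1)\leq\log(s/x_1)$ and $\sum_{k=1}^nf(k)\leq n\log n$ for all $n\geq2$. Then
\[
\sum_k x_kf(k)\leq\sum_k x_k\log\frac{s}{x_k}.
\]
\end{lemma}
\begin{proof}
For $x_k>0$, put $y_k=\log(s/x_k)-f(k)$ and $z_k=y_1+\cdots+y_k$. By assumption, $z_1\geq0$. If $n\geq2$ and $x_n>0$, the arithmetic--geometric mean inequality gives $x_1\cdots x_n\leq(s/n)^n$, so
\[
z_n\geq n\log n-\sum_{k=1}^nf(k)\geq0 .
\]
By~\eqref{eq_abel}, $\sum_{k=1}^nx_ky_k\geq0$ whenever $x_n>0$. Take the largest such $n$, or let $n\to\infty$ if there is none.
\end{proof}

The special case $f(k)=\log r_k$ is not new. With $x_k=P(k+1)$, it is a rewriting of the probability inequality of Yan and Han~\cite{YH}, and the argument above is theirs. The weights $1/r_k$ occur in Ryabko's code for ordered probabilities~\cite{Ryabko}, and $\sum_kP(k)\log r_k$ is Li's discrete layered entropy~\cite{Li}.

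\section{The $\nu$ Code and Its Expansion Factor}\label{sec_code}
We recall the length function of the $\nu$ code from~\cite{YH}, indexed by $b$ instead of $\lfloor\log a\rfloor=b-1$. The first seven lengths are
\[
\big(L_\nu(1),\ldots,L_\nu(7)\big)=(1,3,5,6,6,7,7).
\]
For $a\geq8$, the length is $L_\nu(a)=b+2j-d$, where
\[
d\triangleq\begin{cases}
2,&\text{if }b\in[32,37]\cup[64,68],\\
1,&\text{if }b\in\{8\}\cup[16,25]\cup[38,51]\cup[69,85],\\
0,&\text{otherwise.}
\end{cases}
\]
For completeness, we repeat the check from~\cite{YH} that such a code exists.
\begin{lemma}\label{lem_kraft}
There is a prefix code with the length function $L_\nu$.
\end{lemma}
\begin{proof}
The first seven lengths contribute $45/64$ to the Kraft sum. Each $b\geq4$ corresponds to $2^{b-1}$ integers and contributes $2^{d-2j-1}$. If $d$ were always $0$, these contributions would total $\sum_{j\geq2}2^j\cdot2^{-2j-1}=1/4$. The nonzero values of $d$, grouped by $j=3,4,5,6$, add
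\[
\frac1{2^7}+\frac{10}{2^9}+\frac{3\cdot6+14}{2^{11}}+\frac{3\cdot5+17}{2^{13}}=\frac3{64}.
\]
The Kraft sum is therefore $(45+16+3)/64=1$.
\end{proof}

We can now state the main theorem.
\begin{theorem}\label{thm_main}
For all $P\in\mathcal{P}_\mathcal{A}$,
\[
A_P(L_\nu)\leq\frac{53}{26}\max\{1,H(P)\}.
\]
In particular, the $\nu$ code is a UCI with the expansion factor $2.0386$, and $C^*\leq C_\nu^*\leq53/26<2.0386$.
\end{theorem}

\section{The Complete Proof of Theorem~\ref{thm_main}}\label{sec_proof}
In this section, $c\triangleq27/26$ and $K\triangleq1+c=53/26$.

\subsection{The codeword length inequalities}
We need one property of the lengths for each of the two cases.
\begin{lemma}\label{lem_len}
The length function $L_\nu$ has the following properties.
\begin{enumerate}
\item For all $n\geq2$, $\sum_{a=1}^nL_\nu(a)\leq2n\log n$.
\item For each $a\geq3$, there is a real number $w>1$ such that
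\begin{equation}\label{eq_w}
L_\nu(a)-1\leq cw\qquad\text{and}\qquad2^w\leq e^2(a-2)(w-1).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
1) Equality holds for $n=2$. By~\eqref{eq_tel} and~\eqref{eq_r}, it suffices to show that $L_\nu(a)\leq2\log(2a)$ for $a\geq3$. For $a\leq7$, this follows from $2^5\leq6^2$, $2^6\leq8^2$, and $2^7\leq12^2$. For $a\geq8$, we have $2j\leq2^j\leq b$, so $L_\nu(a)\leq2b\leq2\log(2a)$.

2) Take $w=4$ for $a=3$, and $w=6$ for $4\leq a\leq7$. Then~\eqref{eq_w} holds because $16\leq3e^2$ and $64\leq10e^2$.

Now let $a\geq8$. Since $d\geq1$ on $[16,25]$, $[32,51]$, and $[64,85]$, we have the following bounds.
\[
\begin{array}{c|cccc}
\text{range of }b&[4,25]&[26,51]&[52,85]&[86,127]\\ \hline
\text{upper bound on }j-d-3&0&1&2&3
\end{array}
\]
In each column, $j-d-3\leq b/26$. The same is true for $b\geq128$, because $26(j-3)\leq2^j\leq b$ for $j\geq7$. As $L_\nu(a)=b+j+3+(j-d-3)$, we obtain
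\begin{equation}\label{eq_env}
L_\nu(a)\leq cb+\log b+3 .
\end{equation}
Define $w$ by $2^w=e^2b\,2^{b-1}$, so that $w>b+\log b+1.88$. Since $\log b\geq2$,
\[
cw>cb+\log b+1.88+\frac{3.88}{26}>cb+\log b+2\geq L_\nu(a)-1 .
\]
Moreover, $w-1>b+2$, and $2^b\geq2b+4$ for $b\geq4$. Hence
\[
(a-2)(w-1)\geq(2^{b-1}-2)(b+2)=b\,2^{b-1}+(2^b-2b-4)\geq b\,2^{b-1}.
\]
Multiplying by $e^2$ gives the second inequality in~\eqref{eq_w}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm_main}}
\begin{proof}
Write $p=P(1)$, $q=1-p$, $A=A_P(L_\nu)$, and $H=H(P)$. If $q=0$, then $A=1$, so assume that $q>0$.

\emph{Case 1: $p\leq2^{-1/K}$.} Apply Lemma~\ref{lem_prob} with $x_k=P(k)$, $s=1$, and $f=L_\nu/K$. Its hypotheses hold because $f(1)=1/K\leq\log(1/p)$, and by part 1) of Lemma~\ref{lem_len} together with $K\geq2$. The conclusion is $A\leq KH$.

\emph{Case 2: $p>2^{-1/K}$.} Put $\lambda=\log(2p)$, so that $\lambda>1-1/K=c/K$. We claim that
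\begin{equation}\label{eq_key}
\frac{\lambda}{c}\big(L_\nu(a)-1\big)\leq\log r_{a-1}+\log\frac pq\qquad\text{for all }a\geq2 .
\end{equation}
For $a=2$, the left side is at most $2\lambda=\log(4p^2)$, and $4p^2\leq p/q$ because $4pq\leq1$.

For $a\geq3$, take $w$ from Lemma~\ref{lem_len}. The left side of~\eqref{eq_key} is then at most $\lambda w=\log\big((2p)^w\big)$. From $p\leq e^{-q}$ and the inequality $te^{-t}\leq1/e$ at $t=(w-1)q$, we get $(w-1)p^{w-1}\leq1/(eq)$. Therefore, by~\eqref{eq_w} and~\eqref{eq_r},
\[
(2p)^w\leq e^2(a-2)(w-1)p^w\leq e(a-2)\frac pq\leq r_{a-1}\frac pq ,
\]
which proves~\eqref{eq_key}.

Multiply~\eqref{eq_key} by $P(a)$ and sum over $a\geq2$. By~\eqref{eq_tel}, Lemma~\ref{lem_prob} applies with $x_k=P(k+1)$, $s=q$, and $f(k)=\log r_k$. Since $L_\nu(1)=1$, we obtain
\[
\frac\lambda c(A-1)\leq\sum_{a\geq2}P(a)\Big(\log\frac q{P(a)}+\log\frac pq\Big)=\sum_{a\geq1}P(a)\log\frac p{P(a)}=H-1+\lambda .
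\]
Finally, $0<c/\lambda<K$ gives
\[
A\leq K+\frac c\lambda(H-1)\leq K+K\max\{0,H-1\}=K\max\{1,H\}.\qedhere
\]
\end{proof}

\section{Comparisons}\label{sec_cmp}
The proof in~\cite{YH} truncates its probability inequality at a point that varies with $P(1)$, keeps $P(2)$ as a second parameter, and bounds seventeen auxiliary functions over thirteen ranges of $P(1)$. Here Lemma~\ref{lem_prob} is used without truncation, and~\eqref{eq_key} covers all $P(1)>2^{-1/K}$ at once. The optimization over $P(1)$ reduces to $te^{-t}\leq1/e$.

The closest later work is~\cite{YHZ}. It reduces the worst case for any code to distributions that are uniform on $\{2,\ldots,k\}$ and have their remaining mass at $1$. That reduction is exact. Its development uses mixtures of uniform distributions and the concavity of the inverse $Y$ of the function $y\mapsto y(1-h(1/y))$, where $h$ is the binary entropy. Our argument is related to it in two ways. The two applications of Lemma~\ref{lem_prob} correspond to the uniform distributions on $\{1,\ldots,k\}$ and on $\{2,\ldots,k\}$ used there, and $1/\lambda$ is the slope of $Y$ at the point where $Y=1/q$.

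To derive Theorem~\ref{thm_main} from that reduction, one would still have to bound the resulting supremum over all $k$ for the $\nu$ code. The direct proof needs neither the reduction nor the function $Y$. It also gives $C^*\leq2.0386$ without the numerical computation of~\cite{YHZ}, although that computation gives a much sharper value of $C^*$.

\section{Conclusions}\label{sec_con}
We have proved that the $\nu$ code has the expansion factor $53/26<2.0386$, using Abel's formula, the length bound~\eqref{eq_env}, and two cases for $P(1)$. The proof does not determine $C_\nu^*$ exactly. Together with the lower bound in~\cite{YH}, it shows that $2.023936<C_\nu^*\leq53/26$.

\end{document}
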